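# A Tits alternative for the Goldman Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subalgebra of the Goldman Lie algebra of a hyperbolic surface either has subexponential growth or contains a non-abelian free Lie algebra. We also determine all relations among high powers of finitely many loops: they follow from the fact that disjoint loops commute. This extends the known separability criteria from a single bracket to arbitrary Lie polynomials. As an application, a subalgebra generated by simple closed curves is abelian or contains a non-abelian free Lie algebra.

## 1. Introduction

Throughout, $\Sigma$ is a connected oriented surface of finite type with negative Euler characteristic, and $K$ is a field of characteristic zero. We write $\hat\pi$ for the set of free homotopy classes of oriented loops and $\mathfrak g=K\hat\pi$ for the Goldman Lie algebra [12]. Fix a complete hyperbolic metric without cusps on the interior of $\Sigma$. Let $\ell(x)$ be the length of the geodesic in the class $x$, and let $\mathfrak g_{\le n}$ be the span of the classes of length at most $n$.

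Goldman proved that, when $x$ is simple, $[x,y]$ vanishes exactly when the geometric intersection number $i(x,y)$ does. This fails for general loops [5], but it can be repaired by taking powers. Chas and Gadgil [6] recover $i(x,y)$ from the bracket of high powers. Wakuda [20], extending a method of Kabiraj [14], shows that for $m\ge2$ the bracket $[x^m,y]$ vanishes only if $i(x,y)=0$ or $y=x^m$.

These results concern one bracket at a time. We ask which relations hold among iterated brackets, and what an arbitrary subalgebra of $\mathfrak g$ can look like. For mapping class groups, the corresponding answers are the Tits alternative of Ivanov [13] and McCarthy [17], modelled on [19], and Koberda's theorem on high powers [15]. We prove analogues of both.

**Theorem 1.1** (Theorem 3.5). *There is a constant $C$ with the following property. If $n\ge2$ and $V\subset\mathfrak g_{\le n}$ is a linear subspace with $\dim V>\exp(Cn/\log n)$, then the subalgebra generated by $V$ contains a free Lie algebra of rank two.*

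The dimension of $\mathfrak g_{\le n}$ grows exponentially, so $V$ may be a very small part of it. Nothing is assumed about the linear combinations that make up $V$.

**Corollary 1.2** (Corollary 3.6). *Every subalgebra $\mathfrak h\subset\mathfrak g$ contains a free Lie algebra of rank two or satisfies $\dim(\mathfrak h\cap\mathfrak g_{\le n})\le\exp(Cn/\log n)$ for all $n\geq 2$. A finitely generated subalgebra has exponential growth if and only if it contains a free Lie algebra of rank two.*

A class is *primitive* if it is nontrivial and not a proper power. The next theorem is a separability criterion of all orders.

**Theorem 1.3** (Theorem 4.5). *There is a constant $C$, depending only on the metric, with the following property. Let $x_1,\dots,x_r$ be primitive classes with $x_i\ne x_j^{\pm1}$ for $i\neq j$, and let $m_1,\dots,m_r$ be integers with*
$$|m_i|\,\ell(x_i)\ge Cr\max_j\ell(x_j)\qquad(1\le i\le r).$$
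*Then the subalgebra generated by the classes $X_i=x_i^{m_i}$ has the presentation*
$$\langle X_1,\dots,X_r\mid [X_i,X_j]=0\text{ whenever } i(x_i,x_j)=0\rangle .$$

For simple curves, we obtain a sharper alternative without taking powers.

**Theorem 1.4** (Theorem 5.1). *A subalgebra generated by simple closed curves is abelian or contains a free Lie algebra of rank two.*

We do not know whether "abelian" can replace the growth bound in Corollary 1.2 for arbitrary subalgebras.

The proofs go as follows. In each case we map a subalgebra to a Poisson algebra attached to a tree, where Lie relations can be excluded by reading off one coefficient.

For Theorem 1.1, we order closed geodesics so that elements of $\mathfrak g$ have leading terms. If two leading terms cross in a particularly clean way, we construct a filtration that suppresses the brackets away from this crossing, and a free subalgebra appears. A counting argument shows that every sufficiently large set of geodesics contains such a pair.

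For Theorem 1.3, we pass to the largest regular cover in which all the loops $x_i^{m_i}$ lift to closed curves. The lifts are independent in homology, and their intersection pattern contains the trees that we need. Theorem 1.4 follows by reducing modulo a prime.

Several tools come from earlier work. Lemma 3.1 is a form of Chas's description of the bracket by linked pairs [4]. Lemma 3.4 uses Rauzy graphs and Cassaigne's count of bispecial factors [3]. Belov and Mikhailov [1] earlier used combinatorics of words to find free Lie subalgebras, in the setting of monomial algebras. Lemmas 4.2 and 4.3 are versions of the Cohen–Lyndon theorem and of Greendlinger's lemma [16], which are known much more generally [7, 8]. We prove them for surfaces to obtain the stated bound on the exponents.

**Contents**

1. Introduction
2. Preliminaries on the Goldman bracket and Poisson algebras of trees
3. The Tits alternative
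4. Separability criteria of all orders
5. Subalgebras generated by simple closed curves

## 2. Preliminaries on the Goldman bracket and Poisson algebras of trees

### 2.1. The Goldman bracket

For transverse representatives of $x,y\in\hat\pi$, one has
$$[x,y]=\sum_{P\in x\cap y}\varepsilon_P\,|x_Py_P| .$$
Here $\varepsilon_P$ is the sign of the crossing, and $|x_Py_P|$ is the class of the loop product at $P$. In particular $[\mathfrak g_{\le n},\mathfrak g_{\le n'}]\subset\mathfrak g_{\le n+n'}$.

### 2.2. Poisson algebras of trees

Let $\Gamma$ be a simple graph on $\{1,\dots,r\}$. Let $L(\Gamma)$ be the Lie algebra generated by $X_1,\dots,X_r$, subject to $[X_i,X_j]=0$ when $i$ and $j$ are *not* adjacent (see [9]).

A *$\Gamma$-tree* is a finite tree $T$ with all degrees at most $r$, together with a map $\tau$ from its vertices to those of $\Gamma$ that sends edges to edges. We call $\tau(v)$ the *type* of $v$. Choose signs $\omega_{vw}=-\omega_{wv}=\pm1$ for adjacent vertices of $T$, and put $\omega_{vw}=0$ otherwise. Let $\mathcal P_T=K[z_v: v\in T]$, with Poisson bracket $\{z_v,z_w\}=\omega_{vw}z_vz_w$. There is a Lie homomorphism
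$$\Phi_T\colon L(\Gamma)\to\mathcal P_T,\qquad X_i\mapsto\sum_{\tau(v)=i}z_v .$$

**Lemma 2.1.**

(a) *For every nonzero $Y\in L(\Gamma)$ there is a $\Gamma$-tree $T$ such that $\Phi_T(Y)\neq0$ for every choice of signs.*

(b) *Let $\Gamma$ be a single edge, $p$ a prime, and $Y$ an integral Lie polynomial. Suppose that its associative expansion is nonzero modulo $p$ and contains no word with $p$ consecutive equal letters. Then $T$ can be chosen so that $\Phi_T(Y)\not\equiv0 \pmod p$ for every choice of signs.*

*Proof.* The map $\Phi_T$ preserves multidegrees, so we may assume that $Y$ is multihomogeneous. The enveloping algebra of $L(\Gamma)$ has a basis consisting of the classes of words modulo exchanges of consecutive commuting letters. Write $Y=\sum c_ww$ in this basis. Call a class *rooted at $i$* if all its words begin with $X_i$.

Choose $i$ such that $Y$ has positive degree in $X_i$. Let $\partial$ be the derivation with $\partial X_j=\delta_{ij}X_i$, and consider the Dynkin map
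$$\theta(X_{j_1}\cdots X_{j_k})=[\cdots[\partial X_{j_1},X_{j_2}],\dots,X_{j_k}].$$
It is well defined on classes, and induction on the degree shows that it equals $\partial$ on Lie elements. It kills every class not rooted at $i$. Since $\partial Y\ne0$, some class rooted at $i$ has $c_w\ne0$.

Define the *normal form* of a class by spelling it from left to right. Among the letters that can come next, prefer the letter just used, and after it the letters in order of increasing index. Order words of equal length by their first difference, the word with the preferred letter being smaller. Among the classes rooted at $i$ with $c_w\ne0$, choose $w$ with the largest normal form, say
$$X_{j_1}^{k_1}\cdots X_{j_s}^{k_s},\qquad j_t\ne j_{t+1}.$$

By the preference rule, two blocks with the same letter are separated by a block that does not commute with them. Since $w$ is rooted, it follows that every block $t\ge2$ is preceded by a block that does not commute with it. Let $\mathrm{par}(t)$ be the last such block. Then
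$$t<t',\quad j_t=j_{t'}\quad\Longrightarrow\quad \mathrm{par}(t')>t.\tag{2.1}$$
Let $T$ be the tree on $\{1,\dots,s\}$ with these parents and with $\tau(t)=j_t$. By (2.1), the children of a vertex have distinct types, so $T$ is a $\Gamma$-tree.

Adjoin a variable $z_0$ with $\{z_0,z_1\}=z_0z_1$ that commutes with the other variables. Put $\mathrm{par}(1)=0$ and $k_0=1$. Let $X_j$ act on the right by $f\cdot X_j=\{f,\Phi_T(X_j)\}$. We compute the coefficient of $z_0\prod_t z_t^{k_t}$ in $z_0\cdot Y=\{z_0,\Phi_T(Y)\}$.

Classes not rooted at $i$ kill $z_0$. For a rooted class $w'$ with $c_{w'}\neq0$, a contribution assigns the letters of its normal form to vertices of the same type. The vertex $t$ is used $k_t$ times, and no vertex is used before its parent.

We claim that $w'=w$ and that block $t$ is assigned to vertex $t$. Suppose that this holds up to some position, and that the next letter $X_j$ of $w'$ is assigned to $t'$. By the choice of $w$, the letter $X_j$ is equal or preferred to the next letter of $w$. There are two cases.

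- If the current block $t$ is unfinished, then $j=j_t$, because this letter is the most preferred. By (2.1), $t'=t$.
- If exactly the blocks $1,\dots,t$ are finished, then $\mathrm{par}(t')\le t<t'$. So $X_j$ can also come next in $w$, which forces $j=j_{t+1}$. By (2.1), $t'=t+1$.

This proves the claim. The coefficient is therefore
$$\pm c_w\prod_{t=1}^s k_{\mathrm{par}(t)}^{\,k_t}\neq0 .$$

In (b), every word is rooted at its first letter. We repeat the argument with the words for which $c_w\not\equiv0 \pmod p$, and note that all $k_t<p$. ∎

## 3. The Tits alternative

### 3.1. Codes of closed geodesics

If $\Sigma$ is not closed, choose a ribbon graph onto which it deformation retracts. Give its edges length one and call its oriented edges *letters*.

If $\Sigma$ is closed, give it a translation structure tiled by unit squares. Divide each saddle connection of length $l$ into $\lceil l\rceil$ equal pieces, and call the oriented pieces *letters*. The *vertices* are the cone points and the division points. A division point is regarded as a vertex of its own saddle connection only.

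A *word* is a sequence of letters forming a local geodesic. This is a condition on consecutive letters: no backtracking in the first case, and an angle of at least $\pi$ on both sides in the second. A *code* is a cyclic word forming a closed local geodesic. We write $\|u\|$ for the length of a code and $|\gamma|$ for the number of letters in a word. Factors of a code are read in its periodic extension, and occurrences are counted per period.

We use the following standard facts (see [10, 11] for the flat case).

- **(C1)** Every nontrivial class has a code. A closed path that is not a local geodesic is longer than a code of its class. The length of a code, its number of letters and its hyperbolic length are comparable.
- **(C2)** The code of a class is unique unless the class is *exceptional*, meaning that it is a power of the core of a flat cylinder. This happens exactly when all angles on one side of the code equal $\pi$. There are no exceptional classes in the ribbon graph case.
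- **(C3)** There are $O(n^3)$ exceptional classes of length at most $n$. For a constant $c$, at most $n^cc^j$ words with $j$ letters occur in codes of length at most $n$, where $n\ge2$.

Both bounds in (C3) follow because there are $O(l^2)$ saddle connections of length at most $l$. For the second, a word is determined by its first letter, its last letter, and the complete saddle connections between them.

A *match* of two codes $u,v$ is a pair of positions at which they read $x\gamma y$ and $x'\gamma y'$, where $x\ne x'$ and $y\ne y'$ are letters. We allow $\gamma$ to be a vertex, regarded as a word with no letters. In that case we require the four half-edges to be distinct. The match is *linked* if the two strands cross. Its *splice* is the cyclic sequence obtained by cutting both codes at the start of $\gamma$ and concatenating them.

Suppose that $|\gamma|\ge1$. Looking along $\gamma$, put $s(x,x')=1$ if $x$ lies to the left of $x'$, and $s(x,x')=-1$ otherwise. Define $s(y,y')$ in the same way. The sign of the match is
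$$\varepsilon=\tfrac12\bigl(s(x,x')-s(y,y')\bigr),\tag{3.1}$$
which is zero exactly when the match is not linked. The splice is a code, since it has the same two-letter factors as $u$ and $v$ together.

**Lemma 3.1.** *Modulo classes of length less than $\|u\|+\|v\|$, the bracket $[u,v]$ is the signed sum of the splices at the linked matches.*

*Proof.* Push $u$ slightly to the left along each of its letters. A transverse crossing of two letters gives a loop with a corner, whose class is shorter by (C1). All other crossings occur in small discs around the vertices. A crossing at which the strands share a half-edge in opposite directions gives a loop that backtracks, so its class is also shorter. A crossing with four distinct half-edges is a linked match.

The remaining crossings lie at the ends of matches with $|\gamma|\ge1$. There is one of sign $-1$ at the start if $u$ arrives from the right, and one of sign $+1$ at the end if $u$ leaves to the right. Both give the same cyclic word, and their total sign is (3.1). ∎

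### 3.2. An order on codes

For each word or vertex $\gamma$, represent the half-edges that extend it by distinct points on a round circle, in the cyclic order in which they leave a thin neighbourhood of $\gamma$. Each extension $x\gamma y$ then determines a chord. Let $\varphi_\gamma(u)$ be the total Euclidean length of the chords for all occurrences of $\gamma$ in $u$. Let $\#_c(u)$ be the number of occurrences of a word $c$ in $u$.

**Lemma 3.2.** *Let the code $w$ be the splice of $u$ and $v$ at a linked match along $\gamma$.*

(a) *If $\gamma$ does not occur in $c$ with a letter on each side, then $\#_c(w)=\#_c(u)+\#_c(v)$.*

(b) *We have $\varphi_\gamma(w)<\varphi_\gamma(u)+\varphi_\gamma(v)$.*

*Proof.* Write $u$ and $v$ starting at the match. The word $\gamma$ is a prefix of both $u\gamma$ and $v\gamma$. Hence $(uv)^\infty$ begins with $u\gamma$, as does $u^\infty$, and the same holds with $u$ and $v$ exchanged. So only factors that contain a cut copy of $\gamma$ with a letter on each side are affected. This proves (a).

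Among the extensions of $\gamma$, the pair $x\gamma y,\ x'\gamma y'$ is replaced by $x\gamma y',\ x'\gamma y$. The first two chords are the diagonals of a convex quadrilateral, and the other two are opposite sides. The triangle inequality gives (b). ∎

Put $\varphi_j=\sum_{|\gamma|=j}\varphi_\gamma$ and $\#_j=(\#_c)_{|c|=j}$. Order vectors of counts lexicographically, using any fixed enumeration of the words. Order codes lexicographically by
$$(\|u\|,\ \varphi_0,\ \#_2,\ \varphi_1,\ \#_3,\ \dots).\tag{3.2}$$
This is a total order, since a code is determined by the counts of its factors. Thus a nonzero linear combination of nontrivial, non-exceptional classes has a *leading code*.

### 3.3. The key result

We say that two codes $u,v$ *cross purely with multiplicity $m\ge1$* if some word $\beta$ with $|\beta|\ge1$ has the following properties:

- it occurs exactly $m$ times in $u$, always as $x\beta y$;
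- it occurs exactly $m$ times in $v$, always as $x'\beta y'$;
- these two extensions form a linked match.

**Proposition 3.3.** *Let $F,G$ be linear combinations of nontrivial, non-exceptional classes whose leading codes cross purely with multiplicity $m$. If $m\ge2$, then $F$ and $G$ freely generate a free Lie algebra. If $m=1$, the subalgebra they generate contains a free Lie algebra of rank two.*

*Proof.* Let $k=|\beta|$, and let $\varepsilon=\pm1$ be the sign of the match.

Cut a code containing $\beta$ at the starting points of the occurrences of $\beta$. The pieces are called *return words*. If $R$ is a return word, then $R\beta$ begins and ends with $\beta$ and contains no other occurrence of it. Every cyclic product of return words is a code, and it is cut into the same pieces. Let $\nu$ be the vector that counts the return words in a code.

**Step 1. A filtration adapted to $\beta$.** For $j\ge k$, let $\varphi_j'$ be the sum of $\varphi_\gamma$ over the words $\gamma$ with $|\gamma|=j$ that do not contain $\beta$. Define a lexicographically ordered degree by
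$$\deg=(\|\cdot\|,\ \varphi_0,\ \#_2,\ \dots,\ \varphi_{k-1},\ \#_{k+1},\ \varphi'_k,\ \varphi'_{k+1},\ \dots\ ;\ \nu).$$

Consider a splice at a linked match along $\gamma$. If $\gamma$ contains $\beta$, every entry is additive. This is clear for the length and for $\nu$, and follows from Lemma 3.2(a) for the others. If $\gamma$ does not contain $\beta$, then either the length drops, or the first entry that fails to be additive is $\varphi_{|\gamma|}$ or $\varphi'_{|\gamma|}$. That entry drops by Lemma 3.2(b).

Write $[\ ,\ ]_\beta$ for the signed sum of the splices at matches containing $\beta$. By Lemma 3.1, $[\ ,\ ]_\beta$ is the part of the bracket of top degree.

Let $F^\circ,G^\circ$ be the parts of $F,G$ of top degree. The degree begins with the same entries as (3.2), up to $\#_{k+1}$. Hence every code in $F^\circ$ contains $\beta$ exactly $m$ times, always as $x\beta y$. The same holds for $G^\circ$ with $x'\beta y'$.

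The codes obtained from these by iterating $[\ ,\ ]_\beta$ are non-exceptional, because their two-letter factors include those of a non-exceptional code. By (C2), their classes cannot cancel against codes of lower degree. Therefore a Lie polynomial in $F,G$ is nonzero provided that its part of top degree is nonzero when evaluated on $F^\circ,G^\circ$ with $[\ ,\ ]_\beta$.

**Step 2. A formula for $[\ ,\ ]_\beta$.** If $R\ne R'$ are return words, neither of $R\beta,R'\beta$ is a prefix or a suffix of the other. Let $\sigma^+(R,R')$ be the value of $s$ on the letters at which they first differ when read from the left. Define $\sigma^-(R,R')$ by reading from the right, and put $\sigma^\pm(R,R)=0$.

For cyclic products $w=\prod R_i$ and $w'=\prod R'_j$, let $w_{(i)}$ and $w'_{(j)}$ be the rotations that begin with $R_i$ and $R'_j$. Then
$$[w,w']_\beta=\frac12\sum_{i,j}\bigl(\sigma^-(R_{i-1},R'_{j-1})-\sigma^+(R_i,R'_j)\bigr)\,w_{(i)}w'_{(j)} .\tag{3.3}$$
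Indeed, a match containing $\beta$ corresponds to a run of consecutive pairs $(i,j)$, all giving the same cyclic word. The two ends of the run contribute the two halves of (3.1).

The return words of $F^\circ$ are different from those of $G^\circ$. If $R$ belongs to $F^\circ$ and $R'$ to $G^\circ$, then
$$\sigma^-(R,R')=\varepsilon,\qquad\sigma^+(R,R')=-\varepsilon.\tag{3.4}$$

**Step 3. The case $m\ge2$.** Let $Q=\langle a\mid a^m\rangle*\langle b\mid b^m\rangle$. Send the return words of $F^\circ$ to $a$ and those of $G^\circ$ to $b$. Form the Cayley graph of $Q$ with one edge at each vertex for each of these return words. The codes in $F^\circ$ and $G^\circ$, and all their iterated splices, lift to closed paths in this graph.

Let $T$ be a $\Gamma$-tree, where $\Gamma$ is a single edge. Thus $T$ is a path with alternating types. Since $m\ge2$, we can represent its vertices by cosets of $\langle a\rangle$ and $\langle b\rangle$, according to type, so that adjacent cosets share one element and the others are disjoint.

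Take a variable $z_e$ for each edge $e$ lying in one of these cosets, and put $z_e=0$ for the other edges. For edges $e,e'$ with labels $R,R'$, set
$$\{z_e,z_{e'}\}=\tfrac12\bigl(\delta^-\sigma^-(R,R')-\delta^+\sigma^+(R,R')\bigr)z_ez_{e'} .$$
Here $\delta^-=1$ if the edges have the same terminal vertex, $\delta^+=1$ if they have the same initial vertex, and each is zero otherwise.

For a code $w$ whose lifts are closed, let $\Psi(w)$ be the sum, over all starting vertices, of the product of the variables along the lift. Formula (3.3) says that $\Psi([w,w']_\beta)=\{\Psi(w),\Psi(w')\}$.

We have $\Psi(F^\circ)=\sum_{\tau(t)=1}Z_t$ and $\Psi(G^\circ)=\sum_{\tau(t)=2}Z_t$, where $Z_t$ involves only the edges in the coset $t$. Each monomial of $Z_t$ goes once around this coset and determines the code from which it comes. Hence the $Z_t$ are nonconstant polynomials in disjoint sets of variables.

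Each monomial of $Z_t$ has one edge entering and one edge leaving each element of the coset. By (3.4), $\{Z_t,Z_{t'}\}=\pm Z_tZ_{t'}$ for adjacent $t,t'$. For nonadjacent $t,t'$ the bracket is zero. So the $Z_t$ generate a copy of $\mathcal P_T$. By Lemma 2.1(a), no nonzero Lie polynomial vanishes on $F^\circ,G^\circ$. Step 1 finishes this case.

**Step 4. The case $m=1$.** Since $\nu$ is part of the degree, $F^\circ$ and $G^\circ$ are multiples of single return words $R$ and $R'$.

Consider a one-holed torus, with the ribbon graph formed by two loops $a,b$ that cross once with sign $\varepsilon$. By the proof of Lemma 3.1, the bracket of positive words in $a,b$ is given by (3.3) and (3.4), with $a,b$ in place of $R,R'$. So it suffices to find two Lie monomials in $a,b$ that freely generate a free subalgebra for this torus. Step 1 then applies to the same monomials in $F,G$.

The bracket of two simple curves that cross once is, up to sign, the simple curve whose homology class is their sum. Starting with $a$ and $b$, we obtain in this way $ab$, $a^2b$, $a^3b$, $ab^2$ and $abab^2$, and then
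$$a^2ba^3b\qquad\text{and}\qquad ababab^2 .$$
The word $aba$ occurs twice in each of these two codes. It occurs as $a(aba)a$ in the first and as $b(aba)b$ in the second. They therefore cross purely with multiplicity two, and Step 3 applies to them. ∎

### 3.4. Proof of the alternative

**Lemma 3.4.** *Let $\mathcal U$ be a set of codes with at most $n$ letters, no two of which cross purely. Then $\log|\mathcal U|=O(n/\log n)$.*

*Proof.* We may assume that $n$ is large. For $u\in\mathcal U$, let $p_u(j)\le n$ be the number of distinct factors with $j$ letters. Put $s_u(j)=p_u(j+1)-p_u(j)\ge0$. Since $\sum_js_u(j)\le n$, we can choose $j=j(u)$ such that
$$n^{1/3}\le j\le n^{2/3},\qquad j\,s_u(j)=O(n/\log n).\tag{3.5}$$

The *Rauzy graph* of $u$ has the factors with $j$ letters as vertices and those with $j+1$ letters as edges. An edge runs from its prefix to its suffix, and $u$ is a circuit that uses every edge. Call a vertex *special* if it has more than one incoming or more than one outgoing edge. There are at most $2s_u(j)$ special vertices, and at most $3s_u(j)$ edges leave them.

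Cutting at the special vertices, or at one arbitrary vertex if there are none, divides the graph into at most $3s_u(j)+1$ paths. We call the words spelled by these paths the *windows* of $u$. A window has at most $2n$ letters. Its *multiplicity* is the number of times that $u$ traverses the path.

Suppose that $x\gamma y$ is a factor of a window of multiplicity $m$ and that $|\gamma|\ge j$. All vertices within $\gamma$ are interior to the path, so they are not special. Hence $\gamma$ occurs exactly $m$ times in $u$, always as $x\gamma y$.

Fix $j$, $m$ and $l$. Let $\mathcal W$ be the set of windows with $l$ letters and multiplicity $m$, taken from all $u\in\mathcal U$ with $j(u)=j$. Let $q(i)$ be the number of distinct factors with $i$ letters of members of $\mathcal W$.

For such a factor $\gamma$ with $j\le|\gamma|=i\le l-2$, form the following bipartite graph. Its vertices are the factors $x\gamma$ on one side and the factors $\gamma y$ on the other, and its edges are the factors $x\gamma y$. It has at least one vertex. Draw the two sets of vertices on parallel lines, in their left-to-right orders. No two edges cross, since a crossing would give two members of $\mathcal U$ that cross purely with multiplicity $m$. So the graph is a forest and has fewer edges than vertices.

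Summing over $\gamma$ gives
$$q(i+2)\le2q(i+1)-q(i).$$
It follows that $|\mathcal W|=q(l)\le l\,q(j+1)$. By (C3) and the bound $j\ge n^{1/3}$, there are only $e^{O(j)}$ windows for a given $j$, even as $m$ and $l$ vary.

We now specify $u$. First give $j$ and the list of windows. By (3.5), this requires $O(n/\log n)$ bits, and it determines the set of factors with $j+1$ letters, which has at most $n$ elements. Then give the number of letters of $u$, and cover $u$ by at most $n/j+1$ consecutive factors from this set. This requires $O(n^{2/3}\log n)$ further bits. ∎

**Theorem 3.5** (Theorem 1.1). *There is a constant $C$ such that, for $n\ge2$, every subspace $V\subset\mathfrak g_{\le n}$ with $\dim V>\exp(Cn/\log n)$ generates a subalgebra containing a free Lie algebra of rank two.*

*Proof.* Let $V'\subset V$ consist of the elements that involve neither the trivial class nor an exceptional class. By (C3), its codimension in $V$ is $O(n^3)$. By Gaussian elimination, the elements of $V'$ have $\dim V'$ distinct leading codes, and each has $O(n)$ letters. If $C$ is large enough, Lemma 3.4 gives two that cross purely. Now apply Proposition 3.3. ∎

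**Corollary 3.6** (Corollary 1.2). *A subalgebra $\mathfrak h$ with no free subalgebra of rank two satisfies $\dim(\mathfrak h\cap\mathfrak g_{\le n})\le\exp(Cn/\log n)$ for $n\ge2$. A finitely generated subalgebra has exponential growth exactly when it contains a free Lie algebra of rank two.*

*Proof.* For the first assertion, take $V=\mathfrak h\cap\mathfrak g_{\le n}$. If finitely many generators lie in $\mathfrak g_{\le d}$, their brackets of length at most $k$ lie in $\mathfrak g_{\le dk}$. So the absence of a free subalgebra implies subexponential growth. Conversely, a free subalgebra of rank two forces exponential growth. ∎

## 4. Separability criteria of all orders

Let $x_i$ and $m_i$ be as in Theorem 1.3. Reversing some loops, we may assume that $m_i>0$. Put $\Lambda=\max_i\ell(x_i)$, which is at least the systole. In this section the implied constants depend only on the metric, and $C$ is large compared with them.

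Write the interior of $\Sigma$ as $\mathbb H/\pi$. Let $\mathcal A$ be the set of oriented lifts of the geodesics $x_i$; we call them *axes*. For an axis $A$ of type $i$, let $g_A$ be the primitive translation along it, and put
$$m_A=m_i,\qquad \rho_A=g_A^{m_A},\qquad M_A=m_i\,\ell(x_i)\ge Cr\Lambda .$$
Let $N$ be the normal subgroup generated by all $\rho_A$. Put $\tilde\Sigma=\mathbb H/N$ and $\mathcal L=\mathcal A/N$, and write $\bar A$ for the orbit of $A$.

Distinct axes have bounded overlap:

**(O)** *A geodesic segment lying within distance $R$ of two distinct axes has length $O(R+\Lambda)$.*

Otherwise the two axes would be much closer than the systole along a segment longer than $2\Lambda+1$. The commutator of their primitive translations would move a point by less than the systole. It would then be trivial, so the axes would coincide.

### 4.1. Planar surfaces in the cover

Consider a map $f\colon S\to\tilde\Sigma$ from a compact planar surface, sending each boundary component to a nonzero multiple of a closed geodesic. Call an essential simple proper arc *degenerate* if a lift of it joins two boundary lifts that map to the same line of $\mathbb H$.

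Such an arc can be homotoped into that line, and we can then cut $S$ along it. The new boundary components again map to multiples of the same geodesic. We cap off any whose holonomy is trivial.

**Lemma 4.1.** *Suppose that $S$ has at least three boundary components and no degenerate arc. Then there is a connected graph on the sphere, with one vertex for each boundary component and at least three sides to each face, with the following property.*

*Each boundary component is divided into arcs, one for each half-edge at its vertex. The two arcs belonging to an edge have the same length $l$. If $l>4$, they lift to two distinct lines, each of which contains a segment of length $l-4$ within distance $1$ of the other.*

*Proof.* We use Thurston's pleating construction [18, Chapter 8]. Take an ideal triangulation of the interior of $S$. Send each ideal vertex of its lift to the attracting fixed point of the corresponding boundary holonomy. No edge is degenerate, so the three vertices of each triangle have distinct images. Straightening the triangles and completing gives a hyperbolic metric on $S$ with geodesic boundary, together with a $1$-Lipschitz map homotopic to $f$ that preserves length along the boundary.

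The cut locus of $\partial S$ is a spine with vertices of degree at least three, and its dual arcs are simple and essential (compare [2]). We take the dual graph. Each edge of the spine projects orthogonally to two boundary arcs of equal length, and these arcs divide $\partial S$.

In the universal cover, an edge of the spine lies on the bisector of two boundary lines. Normalize one of these lines to be the imaginary axis, and let the bisector have endpoints $0<b_1<b_2$. The normal segment from the point at height $t$ to the bisector has length $h$, where
$$\tanh h=\frac{t^2+b_1b_2}{t(b_1+b_2)}\le\frac{t}{b_2}+\frac{b_1}{t}.$$
At distance at least $2$ from the ends of the boundary arc, the right side is at most $2e^{-2}$, so $h<1/2$. Such a point is therefore within distance $1$ of the other boundary line. The images of the two lines are distinct because the dual arc is not degenerate. ∎

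Give a boundary component with holonomy $g_A^e$ the *weight* $(e/m_A)\bar A\in\mathbb Q\mathcal L$. Call it *regular* if $m_A$ divides $e$.

**Lemma 4.2.** *Suppose that all boundary components of $S$ map to axes and that at most one is not regular. Then the sum of their weights is zero.*

*Consequently, the stabilizer of $A$ in $N$ is $\langle\rho_A\rangle$, and the closed geodesics $A/\langle\rho_A\rangle$ give an isomorphism $H_1(\tilde\Sigma;\mathbb Z)\cong\mathbb Z\mathcal L$.*

*Proof.* We use induction on the number of boundary components. The assertion is clear when there are at most two. Cutting along a degenerate arc preserves the total weight. If the arc joins different components, the cut reduces their number, and induction applies.

If the arc joins a component to itself, it cuts $S$ into two surfaces, each with fewer boundary components. In one of them, all the old components are regular. By induction its total weight is zero, so its new component is regular too. Induction then applies to the other surface.

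Suppose that there is no degenerate arc. The graph of Lemma 4.1 satisfies $\sum(6-\deg)\ge12$ by Euler's formula, so at least three vertices have degree at most five. One of them is regular, and has boundary length at least $M_A$ for the corresponding axis $A$. By (O), each of its arcs has length $O(\Lambda)$. This is impossible for large $C$.

An expression of an element of $N$ as a product of the $\rho_B^{\pm1}$ gives a planar surface as above. Applied to $g_A^e\in N$, the first assertion shows that $m_A$ divides $e$. Applied to the identity, it shows that $\rho_A\mapsto\bar A$ defines a homomorphism $N\to\mathbb Z\mathcal L$. This is the abelianization of $N$, since $N$-conjugate generators have the same homology class. ∎

From now on, $\bar A$ also denotes the closed geodesic $A/\langle\rho_A\rangle$ in $\tilde\Sigma$.

**Lemma 4.3.** *Let $1\ne h\in N$ and $o\in\mathbb H$. There are an axis $A$ and two subsegments of $[o,ho]$, with disjoint interiors and total length at least $M_A-O(\Lambda)$, that lie within distance $O(1)$ of $A$ and $h^{-1}A$ respectively. One of them may be empty.*

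*Proof.* Let $L$ be the line translated by $h$. We first find a segment $I\subset L$ of length at least $M_A-O(\Lambda)$ within distance $1$ of an axis $A$. This is immediate if $L$ is an axis, so suppose that it is not.

Among the nontrivial elements of $N$ that translate $L$, choose one that is a product of the fewest powers $\rho_B^e$. We obtain a planar surface with an *outer* boundary component mapping to $L$ and at least two regular *inner* components. It has no degenerate arc, for the following reasons.

- An arc with both ends on inner components would reduce their number. When both ends lie on the same component, we discard the piece without the outer boundary; the new component is regular by Lemma 4.2.
- An arc from an inner component to the outer one would make $L$ an axis.
- An arc with both ends on the outer component would give two smaller surfaces, at least one of which has nontrivial outer holonomy.

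In the graph of Lemma 4.1, we claim that some inner vertex has degree at most five and at most one edge to the outer vertex. If the outer vertex has no loops or parallel edges, this follows from $\sum(6-\deg)\ge12$.

Otherwise, take an innermost disc bounded by a loop at the outer vertex or by two parallel edges from it. Its interior vertices have at most one edge to the outer vertex. Suppose that it has $n_0$ interior vertices and $n_1$ interior edges. All faces have at least three sides and the disc has at most two, so Euler's formula gives $n_1\le3n_0-1$. Thus some interior vertex has degree at most five, which proves the claim.

At this vertex, the arcs belonging to edges between inner vertices have length $O(\Lambda)$ by (O). The one remaining arc gives the segment $I$.

The translation length of $h$ is at least $M_A-O(\Lambda)$. If $hA=A$, this follows from Lemma 4.2. Otherwise it follows by applying (O) to $I\cap hI$. We may therefore shorten $I$ so that its length does not exceed the translation length.

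Let $o'$ be the projection of $o$ to $L$. Translate $I$ and $A$ by a power of $h$ so that $I$ starts in $[o',ho']$. Then $I\cap[o',ho']$ and $h^{-1}I\cap[o',ho']$ have disjoint interiors and the required total length. Since the translation length is large, $[o',ho']$ lies within distance $O(1)$ of $[o,ho]$. Projecting the two segments to $[o,ho]$ proves the lemma. ∎

### 4.2. Trees of closed lifts

Let $\Gamma$ be the graph in which $i\neq j$ are adjacent when $i(x_i,x_j)>0$.

**Proposition 4.4.** *For every $\Gamma$-tree $T$ there are distinct elements $\bar A_v\in\mathcal L$, of type $\tau(v)$, such that $\bar A_v$ and $\bar A_w$ cross exactly once when $v,w$ are adjacent, and are disjoint for all other $v\ne w$.*

*Proof.* Put $D=C_1\Lambda$, where $C_1$ is large and $C$ is much larger than $C_1$. Crossings with axes of a given adjacent type recur along an axis with period at most $\Lambda$. We can therefore choose axes $A_v$ recursively so that adjacent ones cross, and the crossing points on each $A_v$ are at mutual distances between $D$ and $2rD$.

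Let $v=v_0,\dots,v_k=w$ be the path in $T$ between two distinct vertices. Let $c_j$ be the crossing point of $A_{v_{j-1}}$ and $A_{v_j}$. Take $o\in A_v$ and $o'\in A_w$ with
$$d(o,c_1)\le M_{A_v}/2,\qquad d(o',c_k)\le M_{A_w}/2 .\tag{4.1}$$

By (O), the broken geodesic through $o,c_1,\dots,c_k,o'$ has Gromov products $O(\Lambda)$ at its corners. Its interior pieces have length at least $D$. The local-to-global principle for broken geodesics divides $[o,o']$ into consecutive segments $J_0,\dots,J_k$, each at Hausdorff distance $O(\Lambda)$ from the corresponding piece.

Suppose that a segment $I\subset[o,o']$ lies within distance $O(1)$ of an axis $B$. By (O), $I\cap J_j$ has length $O(\Lambda)$ unless $A_{v_j}=B$. Consecutive axes are distinct, so for large $C_1$ the segment $I$ cannot contain two consecutive interior segments $J_j$. It thus overlaps at most three of the $J_j$. Its length is at most $7rD$, plus the lengths of its intersections with those end segments $J_0,J_k$ whose axis is $B$.

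Now suppose that $o'=ho$ with $h\in N$, and that either $o=c_1$ or $\bar A_v\ne\bar A_w$. If $h\ne1$, apply the preceding estimate to the two segments of Lemma 4.3. At most one end segment can contribute more than $O(\Lambda)$, so (4.1) gives
$$M_A-O(\Lambda)\le14rD+M_A/2+O(\Lambda).$$
This is impossible for large $C$. Hence $h=1$ and $o=o'$. There are then no interior segments, so $k=1$ and $o=c_1$.

If $\bar A_v=\bar A_w$, choose $h\in N$ with $hA_v=A_w$. After multiplying $h$ by a power of $\rho_{A_w}$, the points $o=c_1$ and $o'=hc_1$ satisfy (4.1). We conclude that $k=1$ and $A_v=A_w$, which is a contradiction. So the $\bar A_v$ are distinct.

Finally, every intersection of $\bar A_v$ and $\bar A_w$ is represented by points $o$ and $o'=ho$ that satisfy (4.1). By the preceding argument, it can only be the chosen crossing of two adjacent axes. ∎

### 4.3. Proof of the criterion

**Theorem 4.5** (Theorem 1.3). *For large $C$, the homomorphism $\iota\colon L(\Gamma)\to\mathfrak g$ given by $X_i\mapsto x_i^{m_i}/m_i$ is injective.*

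*Proof.* The homomorphism exists because powers of disjoint loops commute.

Let $\mathfrak p\subset\mathfrak g$ be spanned by the loops that lift to closed curves in $\tilde\Sigma$ whose homology classes are nonzero sums of elements of $\mathcal L$ with nonnegative coefficients. A lift of $|x_Py_P|$ is homologous to the sum of a lift of $x$ and a lift of $y$. Hence $\mathfrak p$ is a subalgebra, and it contains the image of $\iota$.

Given a $\Gamma$-tree $T$, choose the $\bar A_v$ as in Proposition 4.4, and let $\omega_{vw}$ be their algebraic intersection numbers. For a homology class $\xi=\sum n_v\bar A_v$ with $n_v\ge0$, put $z^\xi=\prod z_v^{n_v}$. Put $z^\xi=0$ if $\xi$ involves any other element of $\mathcal L$. This is well defined by Lemma 4.2.

For a loop $x$ in $\mathfrak p$, define
$$\Psi(x)=\sum_{\tilde x}z^{[\tilde x]}\in\mathcal P_T ,$$
where $\tilde x$ runs over the lifts of the parametrized loop. Only finitely many terms are nonzero, because elements of $\mathcal L$ have finite stabilizers in $\pi/N$.

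The lifts of the loops $x_Py_P$, as $P$ varies, correspond to the intersection points of pairs of lifts $\tilde x,\tilde y$. Since all coefficients are nonnegative, $z^{[\tilde x]+[\tilde y]}=z^{[\tilde x]}z^{[\tilde y]}$. Therefore
$$\Psi([x,y])=\sum_{\tilde x,\tilde y}(\tilde x\cdot\tilde y)\,z^{[\tilde x]}z^{[\tilde y]}=\{\Psi(x),\Psi(y)\}.$$

Each closed geodesic in $\mathcal L$ of type $i$ accounts for $m_i$ parametrized lifts of $x_i^{m_i}$. Thus $\Psi\circ\iota=\Phi_T$, and Lemma 2.1(a) shows that $\iota$ is injective. ∎

## 5. Subalgebras generated by simple closed curves

Modulo a prime $p$, bracketing $p$ times with a simple curve has the same effect as bracketing once with its divided $p$-th power. This allows us to remove the powers from Theorem 4.5.

**Theorem 5.1** (Theorem 1.4). *Let $a,b$ be simple closed curves with $i(a,b)>0$. For every sufficiently large prime $p$, put $f=(\operatorname{ad}a)^{p-1}(\operatorname{ad}b)^pa$. Then*
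$$f_1=(\operatorname{ad}a)^pf\qquad\text{and}\qquad f_2=(\operatorname{ad}b)^pf$$
*freely generate a free Lie algebra. Hence a subalgebra generated by simple closed curves is abelian or contains a free Lie algebra of rank two.*

*Proof.* Take $p\ge5$ so large that Section 4 applies to $a,b$ with $m_1=m_2=p$. Put $\mathbf a=a^p/p$ and $\mathbf b=b^p/p$. The operators $\operatorname{ad}\mathbf a$ and $\operatorname{ad}\mathbf b$ preserve $\mathbb Z\hat\pi$, and $[\mathbf a,\mathbf b]\in\mathbb Z\hat\pi$.

Let a loop $x$ cross an annular neighbourhood of $a$ in finitely many arcs, with signs $\varepsilon_P$. Let $t_P$ twist the arc through $P$ once in the direction of $a$. These operations commute, and they do not change the crossings with the core. Hence
$$(\operatorname{ad}a)^px=\Bigl(\sum_P\varepsilon_Pt_P\Bigr)^px\equiv\sum_P\varepsilon_Pt_P^{\,p}x=[\mathbf a,x]\pmod p .$$
The same holds for $b$.

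In characteristic $p$, linear operators satisfy $[E^p,E']=(\operatorname{ad}E)^pE'$. Applying this twice gives
$$[(\operatorname{ad}a)^p,(\operatorname{ad}b)^p]\equiv-\operatorname{ad}f\pmod p .$$
So $[\mathbf a,\mathbf b]+f$ is central modulo $p$. It is therefore killed modulo $p$ by $\operatorname{ad}\mathbf a\equiv(\operatorname{ad}a)^p$ and by $\operatorname{ad}\mathbf b\equiv(\operatorname{ad}b)^p$. It follows that $f_i\equiv\iota(U_i) \pmod p$, where
$$U_1=-[X_1,[X_1,X_2]],\qquad U_2=-[X_2,[X_1,X_2]].$$

Suppose that $f_1,f_2$ satisfy a nonzero Lie relation $Y$. We may take $Y$ integral and nonzero modulo $p$. The elements $U_1,U_2$ have the same degree and are linearly independent modulo $p$, so they generate a free associative algebra modulo $p$. Thus $Y(U_1,U_2)$ is nonzero modulo $p$. Every word of $U_1$ or $U_2$ has three letters and involves both generators. So no word of $Y(U_1,U_2)$ has more than four consecutive equal letters.

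By Lemma 2.1(b), there is a tree $T$ with $\Phi_T(Y(U_1,U_2))\not\equiv0 \pmod p$. On the other hand,
$$\iota(Y(U_1,U_2))\equiv Y(f_1,f_2)=0\pmod p,$$
and the map $\Psi$ of Section 4.3 sends each loop to a polynomial with integer coefficients. This contradicts $\Psi\circ\iota=\Phi_T$.

The last assertion follows because pairwise disjoint curves generate an abelian subalgebra. ∎

## References

[1] A. Belov and R. Mikhailov, *Free subalgebras of Lie algebras close to nilpotent*, arXiv:0805.0723.

[2] B. H. Bowditch and D. B. A. Epstein, *Natural triangulations associated to a surface*, Topology 27 (1988).

[3] J. Cassaigne, *Complexité et facteurs spéciaux*, Bull. Belg. Math. Soc. Simon Stevin 4 (1997).

[4] M. Chas, *Combinatorial Lie bialgebras of curves on surfaces*, Topology 43 (2004).

[5] M. Chas, *Minimal intersection of curves on surfaces*, Geom. Dedicata 144 (2010).

[6] M. Chas and S. Gadgil, *The extended Goldman bracket determines intersection numbers for surfaces and orbifolds*, Algebr. Geom. Topol. 16 (2016).

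[7] F. Dahmani, V. Guirardel and D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[8] T. Delzant, *Sous-groupes distingués et quotients des groupes hyperboliques*, Duke Math. J. 83 (1996).

[9] G. Duchamp and D. Krob, *The free partially commutative Lie algebra: bases and ranks*, Adv. Math. 95 (1992).

[10] M. Duchin, V. Erlandsson, C. J. Leininger and C. Sadanand, *You can hear the shape of a billiard table: symbolic dynamics and rigidity for flat surfaces*, arXiv:1804.05690.

[11] M. Duchin, C. J. Leininger and K. Rafi, *Length spectra and degeneration of flat metrics*, Invent. Math. 182 (2010).

[12] W. M. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986).

[13] N. V. Ivanov, *Subgroups of Teichmüller modular groups*, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

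[14] A. Kabiraj, *Center of the Goldman Lie algebra*, Algebr. Geom. Topol. 16 (2016).

[15] T. Koberda, *Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups*, Geom. Funct. Anal. 22 (2012).

[16] R. C. Lyndon and P. E. Schupp, *Combinatorial group theory*, Springer, 1977.

[17] J. McCarthy, *A "Tits-alternative" for subgroups of surface mapping class groups*, Trans. Amer. Math. Soc. 291 (1985).

[18] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.

[19] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).

[20] A. Wakuda, *Separability criteria for loops via the Goldman bracket*, arXiv:2511.18503.
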